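\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\OO}{\mathfrak o}
\newcommand{\m}{\mathfrak p}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fI}{\mathfrak I}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\DD}{\mathcal D}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
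\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Automorphism groups of modules of rank three]{Character degrees of automorphism groups of finite $\OO$-modules of rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C15, 20G05, 22E50}

\begin{abstract}
Let $M$ be a finite module of rank three over a compact discrete valuation ring $\OO$ whose residue field has $q$ elements. We prove that the irreducible character degrees of $\Aut(M)$ and their multiplicities are given by polynomials in $q$ which depend only on the type of $M$. Nothing is assumed about the type, or about the characteristic, residue characteristic or ramification of $\OO$. This extends a theorem of Onn from rank two, and proves the strong form of his conjecture in rank three. The proof rests on a form of the orbit method which needs no exponential map.
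\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Fix a non-Archimedean local field $F$. We write $\OO$ for its valuation ring, $\m=\pi\OO$ for the maximal ideal, $\Fq$ for the residue field and $p$ for the characteristic of $\Fq$. We put $\OO_\ell=\OO/\m^\ell$ and $|\pi|=q^{-1}$. To a partition $\la=(\ell_1\ge\dots\ge\ell_n\ge1)$ belong the ring and the group
\[
E_\la=\End_\OO(\OO_{\ell_1}\oplus\dots\oplus\OO_{\ell_n}),\qquad G_\la=E_\la^\times ,
\]
and $n$ is called the rank. The character degrees of a finite group $G$ are recorded by
\[
R_G(\DD)=\sum_{\chi\in\Irr(G)}\DD^{\chi(1)}.
\]

Onn \cite{Onn} classified the irreducible representations of $G_\la$ in rank two, and found that the exponents and coefficients of $R_{G_\la}$ are polynomials in $q$. He conjectured that in every rank the group algebra $\mathbb CG_\la$ depends only on $\la$ and $q$ (the weak form), and that the multiplicities of the degrees are polynomials in $q$ (the strong form). We prove both forms for all partitions of rank three and all $\OO$.

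\subsection{The main results}

\begin{theorem}\label{main}
For every partition $\la=(\ell_1,\ell_2,\ell_3)$ there are finitely many polynomials $d_i\in\Z[t]$ and $m_i\in\Q[t]$ such that, for every $\OO$,
\[
R_{G_\la}(\DD)=\sum_i m_i(q)\,\DD^{d_i(q)}.
\]
In particular, the isomorphism type of $\mathbb CG_\la$ is determined by $\la$ and $q$.
\end{theorem}

The degrees are read off from linear algebra. For a finite ring $E$ let $\hat E$ be the character group of $(E,+)$, and let $\upsilon(E)=|E^\times|/|E|$. For $f\in\hat E$ the set
\[
E_f=\{x\in E\mid f(xy)=f(yx)\text{ for all }y\in E\}
\]
is a subring, and its units form the stabilizer of $f$ under conjugation. Define the \emph{formal degree} of $f$ by
\[
\deg_E f=\frac{\upsilon(E)}{\upsilon(E_f)}\,[E:E_f]^{1/2}.
\]

\begin{theorem}\label{orbit}
Let $\ell_1>\ell_2>\ell_3$. For every $\OO$ and every $D>0$,
\begin{equation}\label{plancherel}
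\frac{D^2\,\#\{\chi\in\Irr(G_\la)\mid\chi(1)=D\}}{|G_\la|}
=\frac{\#\{f\in\hat E_\la\mid\deg_{E_\la}f=D\}}{|E_\la|}.
\end{equation}
\end{theorem}

The index $[E:E_f]$ is given in closed form by Lemma \ref{pfaffians} and \eqref{index}. When $\la$ has a repeated part, Theorem \ref{scheme} sorts the representations into twists of representations of a smaller quotient, representations geometrically induced from $\GL_1\times\GL_2$, and a remaining family for which \eqref{plancherel} still holds.

\begin{cor}\label{gl5}
The conclusion of Theorem \ref{main} also holds for $\GL_5(\OO_2)$.
\end{cor}

\subsection{History of the problem}
The strong conjecture holds for $\la=1^n$ by Green \cite{Green}. Singla \cite{Singla} proved the weak form for $2^n$, and the strong form for $2^n$ with $n\le4$. Jackson \cite{Jackson} proved the strong form for $(\ell,1^n)$, and left $(2,2,1)$ open as the one case still needed for $\GL_5(\OO_2)$. Hadas \cite{Hadas} showed that for large $p$ a smooth group scheme has isomorphic group algebras over $\Fq[t]/(t^\ell)$ and over the Witt vectors of length $\ell$. That result does not give polynomiality.

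The closest earlier work concerns the rectangular type $\ell^3$. Avni, Klopsch, Onn and Voll \cite{AKOV} computed the degrees of $\GL_3(\OO_\ell)$ when $p$ is large compared with $\ell$ or with the ramification of $\OO$. Onn, Prasad and Singla \cite{OPS} extended their formulae to all $p>3$. Theorem \ref{main} covers the whole three-parameter family of types, and the primes $2$ and $3$. We do not use the results of \cite{AKOV,OPS}.

Our method belongs to the theory of algebra groups $1+J$. The fake degree conjecture of Isaacs asserted that their character degrees are the square roots of the sizes of the coadjoint orbits. It is false in general \cite{Jaikin,GJJ}, so a proof of \eqref{plancherel} has to use something particular to our rings. We borrow the two-sided orbits of Diaconis and Isaacs \cite{DI}, and the polarizations of Vergne \cite{Vergne}, which Andr\'e \cite{Andre} applied to associative algebras. Marberg \cite{Marberg} studied how orbit sums decompose into characters, and Panov \cite{Panov} used polarizations satisfying a condition stronger than ours. The new ingredients are a counting criterion (Proposition \ref{criterion}), an inequality for $3\times3$ matrices which holds after a suitable scalar twist (Proposition \ref{inequality}), and a comparison of additive with multiplicative twists (Theorem \ref{solvable}).

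\subsection{Contents of the paper}
Section \ref{sec:algebra} treats arbitrary algebra groups. Section \ref{sec:rank3} contains the estimates which are special to rank three. Section \ref{sec:twist} proves the degree formula for solvable groups, and Section \ref{sec:scheme} applies it to $G_\la$. Section \ref{sec:count} counts additive characters, and Section \ref{sec:end} assembles the proof of Theorem \ref{main}.

\section{Algebra groups and polarizations}\label{sec:algebra}

Let $J$ be a finite nilpotent $\OO$-algebra and $U=1+J$. We identify functions on $J$ with functions on $U$ through $x\mapsto1+x$. For $f\in\hat J$ and a submodule $I\subset J$, let $I_f$ be the radical of the alternating bicharacter $f([x,y])$ on $I$. The stabilizer of $f$ under conjugation is $1+J_f$. Hence the orbit $\Omega$ of $f$ has $d(f)^2$ elements, where $d(f)=[J:J_f]^{1/2}$. The sums $\kappa_\Omega=\sum_{f\in\Omega}f$ form an orthogonal basis of the class functions on $U$.

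A \emph{block} is an orbit $O\subset\hat J$ of $U\times U$, acting by left and right multiplication. Since $f(g(1+x)-1)=f(g-1)f(gx)$, and likewise on the right, the span $V_O$ of $O$ is stable under left and right translations of $U$. It is therefore spanned by the matrix coefficients of a subset $\Irr(O)\subset\Irr(U)$. These subsets partition $\Irr(U)$; compare \cite{DI}. The class functions in $V_O$ have the two bases $\Irr(O)$ and $\{\kappa_\Omega\mid\Omega\subset O\}$, and
\begin{equation}\label{squares}
\sum_{\theta\in\Irr(O)}\theta(1)^2=\dim V_O=\sum_{\Omega\subset O}|\Omega| .
\end{equation}

\begin{defn}
A \emph{polarization} of $f$ is a subalgebra $Q\subset J$ with $f([Q,Q])=1$ and $[J:Q]=d(f)$. It is \emph{good} if $f(a[b,c])=1$ for all $a,b,c\in Q$.
\end{defn}

\begin{prop}\label{criterion}
Suppose that every element of a block $O$ has a good polarization. Then for every $d$,
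\[
\sum_{\theta\in\Irr(O),\ \theta(1)=d}\theta(1)\,\theta=\sum_{f\in O,\ d(f)=d}f .
\]
\end{prop}

\begin{proof}
Let $Q$ be a good polarization of $f\in\Omega\subset O$. It is a maximal isotropic subgroup, so it contains $J_f$. The $(1+Q)$-conjugates of $f$ agree with $f$ on $Q$, and there are $[Q:J_f]=[J:Q]$ of them. They are thus all the extensions of $f|_Q$ to $J$, and their average is $f|_Q$ extended by zero. Hence $\kappa_\Omega$ is a multiple of the class function induced from $f|_Q$ on $1+Q$.

As $Q$ is good, $f|_Q$ factors through the largest commutative quotient of $Q$, so it is a linear combination of one-dimensional characters of $1+Q$. Therefore $\kappa_\Omega$ involves only irreducible characters of degree at most $d(f)$.

List the numbers $\theta(1)$, $\theta\in\Irr(O)$, and the numbers $|\Omega|^{1/2}$, $\Omega\subset O$, in increasing order. The lists have the same length. By linear independence of the $\kappa_\Omega$, the first is termwise at most the second, and by \eqref{squares} they are equal. So the $\theta$ with $\theta(1)\le d$ and the $\kappa_\Omega$ with $|\Omega|\le d^2$ span the same space. By orthogonality the same is true with equalities in place of these inequalities. The two sides of the asserted identity are both the projection of the regular character to that space.
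\end{proof}

The next lemma is Vergne's construction \cite{Vergne,Andre}, written for $\OO$-algebras.

\begin{lemma}\label{vergne}
Let $0=I_0\subset\dots\subset I_r=J$ be ideals whose successive quotients have length one over $\OO$. Then $Q=\sum_j(I_j)_f$ is a polarization of $f$.
\end{lemma}

\begin{proof}
Clearly $Q$ is isotropic. Let $x\in(I_i)_f$ and $y\in(I_j)_f$ with $i\le j$. The identity $[xy,z]=[x,yz]+[y,zx]$, for $z\in I_i$, shows that $xy\in(I_i)_f$. The same holds for $yx$, so $Q$ is a subalgebra.

Put $Q_j=\sum_{i\le j}(I_i)_f$. We prove $|Q_j|^2=|I_j|\,|(I_j)_f|$ by induction. If $(I_j)_f\not\subset I_{j-1}$, then $(I_j)_f\cap I_{j-1}=(I_{j-1})_f$, and all three orders are multiplied by $q$ at step $j$. Otherwise $Q_j=Q_{j-1}$, and the orthogonal of $I_{j-1}$ in $I_j$ is a module $(I_j)_f+\OO y$ containing $(I_j)_f$ with index $q$. This module is isotropic, so it lies in its own orthogonal $I_{j-1}$ and equals $(I_{j-1})_f$.
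\end{proof}

\section{Specializing to rank three}\label{sec:rank3}

\subsection{Orders and norms}
From now on $\la=(\ell_1,\ell_2,\ell_3)$. Let $e_{ij}$ be the matrix units, $e_i=e_{ii}$, $A=\pi^{\ell_1-\ell_2}$ and $B=\pi^{\ell_2-\ell_3}$. Put
\begin{equation}\label{basis}
u_{12}=Ae_{12},\qquad u_{23}=Be_{23},\qquad u_{13}=ABe_{13},\qquad u_{ij}=e_{ij}\quad(i\ge j).
\end{equation}
These elements span an order $\fA\subset M_3(F)$. Let $\fD_1$ be its ideal generated by $u_{12},u_{21}$, and $\fD_2$ its ideal generated by $u_{23},u_{32}$. Explicitly,
\begin{align*}
\fD_1&=\langle u_{12},u_{21},u_{13},u_{31},Au_{23},Au_{32},Ae_1,Ae_2,ABe_3\rangle,\\
\fD_2&=\langle u_{23},u_{32},u_{13},u_{31},Bu_{12},Bu_{21},ABe_1,Be_2,Be_3\rangle .
\end{align*}
The action on $\OO^3$ identifies $E_\la$ with $\fA/\pi^{\ell_3}(\fD_2+\OO e_3)$.

Call a norm on $M_3(F)$ \emph{admissible} if it has the form
\[
\|y\|=\max_{i,j}|y_{ij}|\,q^{\max(s_i-s_j,0)+\nu_i-\nu_j},\qquad s,\nu\in\Q^3,\quad s_1\ge s_2\ge s_3 .
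\]
Such a norm is submultiplicative. We write $\fB$ and $\fJ$ for its closed and open unit balls. The \emph{standard norm} has $s=\la$ and $\nu=0$, and then $\fB=\fA$.

The same formula defines a norm over an algebraic closure $\bar F$. After conjugation by a diagonal matrix over $\bar F$, this norm has an orthonormal basis of the shape \eqref{basis}, with $|A|=q^{s_2-s_1}$ and $|B|=q^{s_3-s_2}$. In the rest of this section we fix an admissible norm, and $A,B,u_{ij},\fD_i$ refer to this description over $\bar F$. Duals and exterior powers carry the induced norms.

\subsection{Pfaffians}
For a matrix $\beta$ put $\tau(y)=\tr(\beta y)$ and $\om(y,z)=\om_\beta(y,z)=\tau([y,z])$. Let $\om^{[k]}$ be the $k$-th divided power of $\om$, that is, the $2k$-form whose values are Pfaffians. Centralizers have dimension at least three, so $\om^{[4]}=0$. Let $\beta^\#$ be the adjugate of $\beta$. For $i\ne j$ set
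\[
h_i=\beta_{ii},\qquad x_{ij}=\tau(u_{ij}),\qquad H_{ij}=\om(u_{ij},u_{ji}).
\]
Thus $H_{12}=A(h_1-h_2)$, $H_{23}=B(h_2-h_3)$ and $H_{13}=BH_{12}+AH_{23}$. Put
\begin{gather*}
X_1=\max(|x_{12}|,|x_{21}|,|H_{12}|),\qquad X_2=\max(|x_{23}|,|x_{32}|,|H_{23}|),\\
Y=\max(|x_{13}|,|x_{31}|,|B|X_1,|A|X_2),\qquad P_i=\max(X_i,Y).
\end{gather*}
These numbers do not change when a scalar is added to $\beta$. Finally let $\tilde P_i=\max|\tau(\fD_i)|$, so that
\begin{equation}\label{ptilde}
\tilde P_1=\max(P_1,|Ah_2|),\qquad \tilde P_2=\max(P_2,|Bh_2|).
\end{equation}

\begin{lemma}\label{pfaffians}
For $\beta\in M_3(\bar F)$,
\[
\|\om\|=\max(P_1,P_2),\qquad \|\om^{[2]}\|=P_1P_2,\qquad \|\om^{[3]}\|=|AB|^2\,\|1\wedge\beta\wedge\beta^\#\| .
\]
\end{lemma}

\begin{proof}
We may assume that $\beta$ is not scalar, so $Y>0$. Modulo scalars, use the basis made of the triples $(e_1,u_{12},u_{21})$ and $(e_3,u_{23},u_{32})$ and the pair $(u_{13},u_{31})$. Up to sign, the values of $\om$ are $x_{12},x_{21},H_{12}$ within the first triple and $x_{23},x_{32},H_{23}$ within the second. The other values that can be nonzero are
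\[
\begin{array}{c|c|c|c}
(e_1,u_{13}),\ (e_3,u_{13}),\ (u_{12},u_{23})&(u_{21},u_{13})&(u_{13},u_{32})&(u_{13},u_{31})\\ \hline
x_{13}&Ax_{23}&Bx_{12}&H_{13}
\end{array}
\]
and those obtained by transposing all indices. This proves the first formula. It also gives $\om=\om_1+\om_2+\om_0$, where $\om_i$ is supported on the $i$-th triple and has norm $X_i$ for $i=1,2$, and $\|\om_0\|\le Y$. As $\om_1^{[2]}=\om_2^{[2]}=0$, we get $\|\om^{[2]}\|\le P_1P_2$.

Suppose $X_1>Y$. Choose a pair in the first triple on which $|\om|=X_1$, and a pair among the other five vectors on which $|\om|=P_2$. The cross terms in the Pfaffian of these four vectors are at most $Y^2$, so the Pfaffian has absolute value $P_1P_2$. The case $X_2>Y$ is symmetric.

Suppose now $P_1=P_2=Y$. The Pfaffians on
\[
(e_1,u_{13},u_{12},u_{23}),\qquad(e_1,u_{12},u_{13},u_{32}),\qquad(e_3,u_{23},u_{21},u_{13})
\]
are $\pm x_{13}^2$, $\pm Bx_{12}^2$ and $\pm Ax_{23}^2$. So we are done if $x_{13}$, $Bx_{12}$, $Ax_{23}$ or one of their transposes has absolute value $Y$. If not, then $|BH_{12}|=Y$ or $|AH_{23}|=Y$, and two of $H_{12},H_{23},H_{13}$ have absolute value $Y$. The four corresponding $u_{ij}$ give a Pfaffian of absolute value $Y^2$.

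For the last formula we use the identity
\[
\om^{[3]}(y_1,\dots,y_6)=\pm\det(1,\beta,\beta^2,y_1,\dots,y_6),
\]
where the determinant is taken in the basis $e_{ij}$. For diagonal $\beta$, both sides vanish if some $y_i$ is diagonal, and both give the Vandermonde determinant on the six off-diagonal matrix units. By conjugation invariance and density it is a polynomial identity over $\Z$. Now $\beta^\#\equiv\beta^2-\tr(\beta)\beta$ modulo scalars, and the basis \eqref{basis} has determinant $A^2B^2$.
\end{proof}

\subsection{Reduced matrices}
A matrix $\beta\in M_3(F)$ is \emph{cyclic} if $1\wedge\beta\wedge\beta^\#\ne0$. Almost all matrices are cyclic.

\begin{defn}
A cyclic matrix $\beta$ is \emph{reduced} if $\|1\wedge\beta\wedge\beta^\#\|=\|\beta\|\,\|\beta^\#\|$.
\end{defn}

\begin{lemma}\label{reduced}
Let $\beta$ be cyclic. Then $\Delta(\beta)=\{h\in F\mid\beta-h\text{ is reduced}\}$ is a nonempty disc. If $\beta$ is reduced, the following hold.
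\begin{enumerate}
\item $\Delta(\beta)=\{h\mid |h|\le\|\beta^\#\|/\|\beta\|\}$, and $\|\beta\|\le\|\beta-h\|$ for all $h\in F$.
\item $\tilde P_1=P_1$ and $\tilde P_2=P_2$.
\item For $g,g'\in1+\fJ$, the matrix $g\beta g'$ is reduced and $\Delta(g\beta g')=\Delta(\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\|\cdot\|_0$ be the quotient norm modulo scalars. We have $(\beta-h)^\#\equiv\beta^\#+h\beta$ modulo scalars, and
\[
\|1\wedge\beta\wedge\beta^\#\|=\|\beta\|_0\,\min_{h\in F}\|\beta^\#+h\beta\|_0 .
\]
So if $\beta$ is reduced, the minimum is attained at $h=0$. Conversely, suppose that it is attained at $0$. Then
\begin{equation}\label{orthogonal}
\|\beta^\#+h\beta\|_0=\max(\|\beta^\#\|_0,\,|h|\,\|\beta\|_0).
\end{equation}
Put $\beta_0=\beta-h_2$. Then $|AB|\,\|\beta_0\|=|AB|\,\|\beta\|_0=Y$. Up to sign, the coordinates of $AB\beta_0^\#$ in the basis \eqref{basis} are
\begin{gather*}
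x_{12}x_{23},\quad x_{21}x_{32},\quad x_{13}x_{32}+H_{23}x_{12},\quad x_{31}x_{23}+H_{23}x_{21},\quad x_{21}x_{13}-H_{12}x_{23},\\
x_{12}x_{31}-H_{12}x_{32},\quad Ax_{23}x_{32},\quad H_{12}H_{23}+x_{13}x_{31},\quad Bx_{12}x_{21}.
\end{gather*}
Each has absolute value at most $P_1P_2$, so \eqref{orthogonal} with $h=h_2$ gives $|h_2|Y\le P_1P_2$. Since $|A|P_2\le Y$ and $|B|P_1\le Y$, we obtain $|Ah_2|\le P_1$ and $|Bh_2|\le P_2$. By \eqref{ptilde} this is (2).

It follows that $|ABh_2|\le Y$, whence $\|\beta\|=\|\beta\|_0$. Also $\|\beta^\#\|=\|\beta^\#\|_0$. Otherwise $\beta^\#=c+y$ with $c\in F$ and $\|y\|<|c|$, and then $\beta\beta^\#=c\beta+\beta y$ would not be scalar. Thus $\beta$ is reduced. So $\Delta(\beta)$ is always the set of minimizing $h$, and the first assertion and (1) follow from \eqref{orthogonal}.

For (3), note that $g^\#=\det(g)g^{-1}\in1+\fJ$ and $(g\beta g')^\#=g'^\#\beta^\#g^\#$. So $\beta$ and $\beta^\#$ are each changed by a term of strictly smaller norm.
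\end{proof}

Let $\beta$ be reduced. There is a basis $v_{\pm1},v_{\pm2},v_{\pm3},z_1,z_2,z_3$ of $M_3(F)$, orthogonal for the norm, on which $\om$ pairs only $v_i$ with $v_{-i}$. To find it, choose in an orthogonal basis a pair maximizing $|\om(v,v')|/\|v\|\|v'\|$. The $\om$-orthogonal projection to its span has norm one, and we continue in the kernel of that projection. Give $v_{\pm i}$ the \emph{weight} $w_i=|\om(v_i,v_{-i})|/\|v_i\|\|v_{-i}\|$, and give the $z_j$ the weight $w_4=0$. Then $w_1\ge w_2\ge w_3>0$ and $\|\om^{[k]}\|=w_1\cdots w_k$.

Put $\delta(b)=\sup_{y\ne0}|\om(b,y)|/\|y\|$. This is the maximum, over the components of $b$ in this basis, of the norm of the component times its weight. Scaling $y$ by powers of $\pi$ shows that
\begin{equation}\label{ball}
\om(b,y)\in\OO\ \text{ for all $y\in M_3(F)$ with }\|y\|<r\quad\Longleftrightarrow\quad\delta(b)\le q/r .
\end{equation}

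\begin{prop}\label{inequality}
Let $\beta$ be reduced.
\begin{enumerate}
\item $|\tau(a[b,c])|\le\|a\|\max\bigl(\delta(b)\|c\|,\ \|b\|\delta(c)\bigr)$ for all $a,b,c\in M_3(F)$.
\item If $\beta'\in(1+\fJ)\beta(1+\fJ)$, then $\|\om_{\beta'}^{[k]}-\om_\beta^{[k]}\|<\|\om_\beta^{[k]}\|$ for $k\le3$.
\end{enumerate}
\end{prop}

\begin{proof}
Work over $\bar F$. Multiplying $\beta$ on either side by a matrix of norm at most one cannot increase $\tilde P_1$, $\tilde P_2$, $\|\beta\|$ or $\|\beta^\#\|$. By Lemmas \ref{pfaffians} and \ref{reduced}(2), it cannot increase any $\|\om^{[k]}\|$. So for $\|a\|=1$ the polynomial
\[
t\longmapsto\om_{\beta(1+ta)}^{[k]}=(\om+t\om')^{[k]},\qquad \om'=\om_{\beta a},
\]
is bounded by $w_1\cdots w_k$ on $|t|\le1$. The residue field of $\bar F$ is infinite, so its coefficients obey the same bound. The same holds for $(1+ta)\beta$. Taking $|t|<1$, first on one side and then on the other, gives (2).

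The linear coefficient gives $\|\om^{[k-1]}\wedge\om'\|\le w_1\cdots w_k$ for $1\le k\le4$. Rescale the basis vectors to have norm one. We claim that $|\om'(b,c)|\le w_k$ for basis vectors $b,c$ other than $v_{\pm1},\dots,v_{\pm(k-1)}$. Evaluate $\om^{[k-1]}\wedge\om'$ on $v_{\pm1},\dots,v_{\pm(k-1)},b,c$ and divide by $\prod_{i<k}\om(v_i,v_{-i})$. The result is
\[
\om'(b,c)+\om(b,c)\sum_{i<k}\frac{\om'(v_i,v_{-i})}{\om(v_i,v_{-i})},
\]
and it has absolute value at most $w_k$. By induction on $k$ the fractions are integral, and $|\om(b,c)|\le w_k$. This proves the claim. Since $\om'(b,c)=\tau(a[b,c])$, expanding $b$ and $c$ in the basis gives (1).
\end{proof}

\subsection{Blocks of reduced matrices}
Fix a character $\psi$ of $F$ which is trivial on $\OO$ but not on $\m^{-1}$, and put $f_\beta(y)=\psi(\tr\beta y)$. For a lattice $\fI$ let $\fI^*=\{\beta\mid\tr(\beta\fI)\subset\OO\}$. Let $\fI\subset\fJ$ be an open ideal of $\fB$ and let $J=\fJ/\fI$. Then $\beta\mapsto f_\beta$ identifies $\fI^*/\fJ^*$ with $\hat J$. The group $(\fB/\fJ)^\times$ acts on the set of $U$-orbits in $\hat J$ and on $\Irr(U)$.

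\begin{prop}\label{blocks}
Let $\beta\in\fI^*$ be reduced, and let $O$ be the block of $f_\beta$.
\begin{enumerate}
\item Every element of $O$ has a good polarization.
\item All orbits $\Omega\subset O$ and all $\theta\in\Irr(O)$ have the same stabilizer in $(\fB/\fJ)^\times$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Lemma \ref{reduced}(3) it is enough to treat $f=f_\beta$. Polarizations contain the radical, so we may replace $\fI$ by a small ball contained in it. Any module between the open and the closed ball of a radius $r<1$ is an ideal of $\fJ$. Apply Lemma \ref{vergne} to a refinement of the chain of balls.

Since $f([Q,Q])=1$, permuting $a,b,c\in Q$ either preserves or inverts $f(a[b,c])$. We may therefore assume that $a\in(I_i)_f$, $b\in(I_j)_f$ and $c\in(I_k)_f$ with $i\le j\le k$. Lift these elements to $\fJ$. Let the preimage of $I_j$ lie between the two balls of radius $r$. Then $\|a\|\le r$. Both $b$ and $c$ are orthogonal to $I_j$, so $\delta(b),\delta(c)\le q/r$ by \eqref{ball}. As $\|b\|,\|c\|<1$, Proposition \ref{inequality}(1) gives $|\tau(a[b,c])|<q$. Hence $\tau(a[b,c])\in\OO$.

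(2) By \eqref{ball}, an element $y\in\fB^\times$ stabilizes the orbit of $f_\beta$ if and only if $\delta(y')\le q$ for some $y'\in y+\fJ$. Let $k$ be the number of $i$ with $w_i>q$. The condition says that the components of $y$ along $v_{\pm1},\dots,v_{\pm k}$ have norm less than one. Equivalently, the contraction of $\om^{[k]}$ with $y$ has norm less than $\|\om^{[k]}\|$. By Proposition \ref{inequality}(2), neither $k$ nor this condition changes within the block. So all $\Omega\subset O$ have the same stabilizer $H$.

The group $H$ fixes every class function in $V_O$, hence every $\theta\in\Irr(O)$. Conversely, an element fixing some $\theta\in\Irr(O)$ preserves $V_O$ and permutes both bases of its class functions. Its trace there is positive, so it fixes some $\kappa_\Omega$ and lies in $H$.
\end{proof}

\section{Twisting by the determinant}\label{sec:twist}

We keep the notation $\fB,\fJ,\fI,J,U$, and put $\ft=\tr\fI\subset\m$. Let $K\subset J$ be an ideal of $\fB/\fI$ with $K^2=\pi K=0$. The case $K=0$ is allowed.

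\begin{lemma}\label{det}
For $x\in\fJ$ there is $g\in1+\fJ$ with $\det(1+x)=1+\tr(xg)$. If the image of $x$ lies in $K$, then $\det(1+x)\equiv1+\tr x\pmod\ft$.
\end{lemma}

\begin{proof}
An ideal of $\fB$ which contains $x$ contains each $x_{ij}e_{ij}=e_ixe_j$. Up to sign, a monomial of $\det(1+x)-1-\tr x$ is a product of cycles $x_{i_1i_2}\cdots x_{i_ri_1}$ of total degree at least two. Each cycle is the trace of a product of matrices $x_{ij}e_{ij}$, and lies in $\m$. Singling out one factor $x_{ij}$, we can write the monomial as $\tr(xy)$ with $y\in Fe_{ji}\cap\fJ$. This proves the first assertion. If $x$ maps into $K$, then a cycle of length at least two lies in $\ft$ because $K^2=0$, and a product of several cycles lies in $\ft$ because $\pi K=0$.
\end{proof}

In particular we have surjective homomorphisms $\det:U\to(1+\m)/(1+\ft)$ and $\tr:J\to\m/\ft$, whose targets have the same order $N$. A \emph{twist} of $\theta\in\Irr(U)$ is its product with a character of the determinant. A twist of $f\in\hat J$ is its product with a character of the trace. Call $\fI$ \emph{stable} if $\Delta(\beta)\subset\ft^{-1}$ for every cyclic $\beta\in\fI^*$.

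\begin{theorem}\label{solvable}
Let $\fI$ be stable, and let $S$ be a unital $\OO$-subalgebra of $\fB/\fI$ containing $J$, with $S/J$ a product of fields. For every $D$ and every $x\in K$,
\[
\frac1{|S^\times|}\sum_{\chi\in\Irr(S^\times),\ \chi(1)=D}D\,\chi(1+x)=\frac1{|S|}\sum_{f\in\hat S,\ \deg_Sf=D}f(x).
\]
\end{theorem}

\begin{proof}
\emph{Step 1: a partition of unity.} Give $\fJ^*$ and $\m^{-1}$ volume one, and define
\[
\sigma(f_\beta)=\int_{\{\gamma\in\beta+\fJ^*\,\mid\,\gamma\text{ reduced}\}}\frac{d\gamma}{\vol\Delta(\gamma)}\qquad(\beta\in\fI^*).
\]
The twists of $f_\beta$ are the $f_{\beta-h}$ with $h\in\ft^{-1}/\m^{-1}$. By stability and Fubini's theorem, the sum of $\sigma$ over the $N$ twists of any $f$ is $1$. By Lemma \ref{reduced}(3), $\sigma$ is constant on blocks, and we give it the same value on $\Irr(O)$ as on $O$. Proposition \ref{blocks} applies to every block on which $\sigma\ne0$.

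We claim that the sum of $\sigma$ over the $N$ twists of any $\theta$, counted with multiplicity, is also $1$. Consider
\[
W=\sum_f\sigma(f)f=\sum_\theta\sigma(\theta)\theta(1)\theta .
\]
The additive statement says that $NW$, restricted to $\ker\tr$ and extended by zero, is the regular character. The claim says the same with $\ker\det$ in place of $\ker\tr$. Let $0\ne x\in J$ with $1+x\in\ker\det$, and take $g$ as in Lemma \ref{det}. Then $0\ne xg\in\ker\tr$. Since $\sigma$ is constant on blocks, $W(x)=W(xg)=0$. The claim follows.

\emph{Step 2: the group $U$.} Let $T=(S/J)^\times$, and fix a number $d$ and a subgroup $H\subset T$. Let $\mathcal X$ be the set of $\theta\in\Irr(U)$ of degree $d$ whose stabilizer in $T$ is $H$. Let $\mathcal Y$ be the set of $f\in\hat J$ with $d(f)=d$ whose orbit has stabilizer $H$. Propositions \ref{criterion} and \ref{blocks} give
\[
\sum_{\theta\in\mathcal X}\sigma(\theta)\theta(1)\theta=\sum_{f\in\mathcal Y}\sigma(f)f .
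\]
Call this function $W'$. The sets $\mathcal X$ and $\mathcal Y$ are closed under twisting, so Step 1 yields
\[
\sum_{\theta\in\mathcal X}\theta(1)\theta=N\,1_{\ker\det}\,W',\qquad\sum_{f\in\mathcal Y}f=N\,1_{\ker\tr}\,W' .
\]
By Lemma \ref{det}, these two functions agree on $K$.

\emph{Step 3: the group $S^\times$.} The group $T$ is abelian of order prime to $p$. Hence $\theta\in\mathcal X$ extends to its stabilizer, and the characters of $S^\times$ above it have degree $[T:H]d$ \cite[Chapter 6]{Isaacs}. So the left side of the theorem is $|J|^{-1}\sum\theta(1)\theta(1+x)$, summed over all the sets $\mathcal X$ with $[T:H]d=D$. It remains to show that $\deg_Sf=[T:H]d$ whenever $f\in\hat S$ and $f|_J\in\mathcal Y$.

Let $S_1$ be the orthogonal of $J$ in $S$ for $f([x,y])$. It is a subring, $S_1\cap J=J_f$, and $S_1/J_f$ is a product of fields with unit group $H$. Lift this quotient to a commutative unramified subalgebra $\fs\subset S_1$. By separability, $S$ is the sum of the centralizer of $\fs$ and $[\fs,S]$, and $[\fs,S]\subset J$. Thus $[\fs,S]=[\fs,J]$, so $\fs\subset S_f$ and $S_f+J=S_1+J$. Put $\mu=[S:S_f+J]$. By duality $[S_1:S_f]=\mu$, while $[S:S_1]=\mu d^2$. Therefore $[S:S_f]^{1/2}=\mu d$. Since $\upsilon(S)/\upsilon(S_f)=[T:H]/\mu$, the result follows.
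\end{proof}

\section{The induction scheme}\label{sec:scheme}

From here on $A,B,u_{ij},\fD_i,P_i,\tilde P_i$ refer to the standard norm. Put $\fI_m=\pi^m\fD_2$.

\subsection{Preliminary reductions}
The kernel of $(\fA/\fI_{\ell_3})^\times\to G_\la$ is central, and the determinant maps it isomorphically onto $(1+\m^{\ell_3})/(1+\m^{\ell_2})$. So twisting permutes the characters of this kernel transitively, and
\begin{equation}\label{cover}
R_{(\fA/\fI_{\ell_3})^\times}=q^{\ell_2-\ell_3}R_{G_\la}.
\end{equation}
In the same way, formal degrees have the same distribution on the duals of $\fA/\fI_{\ell_3}$ and of $E_\la$.

We use two perturbations of the standard norm. Let $c=(0,1,3)$, and take $s=(1-2\ep)\la$ and $\nu=\ep\la+\ep'c$. Here $0\le\ep'\ll\ep\ll1$ are rational numbers depending only on $\la$. Then
\begin{equation}\label{perturbed}
\|u_{ij}\|=q^{-\ep|\ell_i-\ell_j|+\ep'(c_i-c_j)} .
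\end{equation}
For $\ep'=0$ we have $\fB=\fA$ and $\fJ=\rad\fA$. For $\ep'>0$, $\fB$ is the preimage of the upper triangular Borel subalgebra of $\fA/\rad\fA$, and $\fJ=\rad\fB$. The standard norm takes its nonzero values in $q^\Z$, and the perturbation changes it by a factor $q^{O(\ep)}$. Hence a matrix which is reduced for a perturbed norm is reduced for the standard norm.

Suppose that $\la$ has a repeated part. Put $e=e_1$ if $\ell_2=\ell_3$ and $e=e_3$ otherwise, and let $e'=1-e$. Refine the chain $\fI_{\ell_3}\subset\dots\subset\fI_0$ by the ideals
\[
\fI_m\subset\fI_m'=\fI_m+\pi^{m-1}AB\,\fA\subset\fI_m''=\fI_m'+\pi^{m-1}(e\fA e'+e'\fA e)\subset\fI_{m-1}.
\]
Omit repetitions, and stop at the last term contained in $\rad\fA$. The quotients of successive terms, which we call \emph{layers}, are killed by $\rad\fA$ on both sides. They are as follows.
\[
\begin{array}{c|c|c}
&\text{layers from $\fI_m$ to $\fI_{m-1}$}&\text{last quotient of }\fA\\ \hline
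\ell_1=\ell_2=\ell_3&M_3(\Fq)&M_3(\Fq)\\
\ell_1=\ell_2>\ell_3&M_2(\Fq)\oplus\Fq,\quad\Fq^2\oplus\Fq^2&M_2(\OO_{\ell_2-\ell_3})\times\OO_{\ell_2-\ell_3}\\
\ell_1>\ell_2=\ell_3&\Fq,\quad\Fq^2\oplus\Fq^2,\quad M_2(\Fq)&\OO_{\ell_1-\ell_2}\times M_2(\Fq)
\end{array}
\]
If the parts of $\la$ are distinct, we let the chain consist of $\fI_{\ell_3}$ alone.

\begin{lemma}\label{stable}
Every ideal $\fI$ in the chain is stable for both perturbed norms.
\end{lemma}

\begin{proof}
Let $\beta\in\fI^*$ and let $\beta-h$ be reduced. Suppose first that $\fI\supset\fI_m$ and $\tr\fI=\pi^mB\OO$. Then $P_2\le q^m$ and $|Bh_2|\le q^m$. Lemma \ref{reduced}(2) for the standard norm gives $|B(h_2-h)|\le q^m$. So $h\in\ft^{-1}$.

The only other ideals are the $\fI'_m$ with $\ell_1=\ell_2>\ell_3$. For these $\fI^*=\pi^{-m}B^{-1}\rad\fA$ and $\ft=\pi^{m-1}B\OO$. Lemma \ref{reduced}(1) for the perturbed norm gives $|h|\le\|\beta\|<q^m|B|^{-1}$, as required.
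\end{proof}

\begin{proof}[Proof of Theorem \ref{orbit}]
Here $\fA/\rad\fA=\Fq^3$. Apply Theorem \ref{solvable} with $\ep'=0$, $S=\fA/\fI_{\ell_3}$ and $K=0$. Then use \eqref{cover} and its additive counterpart.
\end{proof}

\subsection{Repeated parts}
Let $E=\fA/\fI$ for a term $\fI$ of the chain other than the last. Put $G=E^\times$, and let $K\subset E$ be the next layer. We identify $K$ with $1+K$. A character $\phi\in\hat K$ is of one of three \emph{kinds}.
\begin{enumerate}
\item[(i)] It is the restriction of $f_h$ for a scalar $h\in\fI^*$.
\item[(ii)] We have $\fI=\fI_m$, and $\phi$ is conjugate to the restriction of $f_\beta$ for some $\beta=xe+ye'\in\fI^*$ with $x,y\in F$ and $|AB(x-y)|=q^m$.
\item[(iii)] All other characters.
\end{enumerate}
There are $1$ or $q$ characters of kind (i), according to the layer. When $\fI=\fI_m$, there are $q(q-1)$ orbits of kind (ii) if $\ell_1=\ell_2$, and $q-1$ otherwise. The kind of an element of $\Irr(G)$ or of $\hat E$ is that of the characters of $K$ below it.

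Put $L=eEe+e'Ee'$, $N^+=eEe'$, $N^-=e'Ee$ and $\mathsf P=L^\times(1+N^+)$. The group $(L/(L\cap K))^\times$ has the form $\GL_1(\OO_r)\times\GL_2(\OO_{r'})$. Part (2) below is geometric induction in the sense of \cite{Onn}. For rectangular types it is close to Hill's Jordan decomposition \cite{Hill}.

\begin{theorem}\label{scheme}\quad
\begin{enumerate}
\item The irreducible representations above a character of kind \textup{(i)} are those of $(E/K)^\times$, multiplied by a fixed character of the determinant.
\item If $\phi=f_{xe+ye'}|_K$ is of kind \textup{(ii)}, then induction from $\mathsf P$ is a bijection from the irreducible representations of $L^\times$ above $\phi|_{L\cap K}$ to those of $G$ above $\phi$. They contribute $R_{(L/(L\cap K))^\times}(\DD^{[G:\mathsf P]})$ to $R_G$.
\item Formula \eqref{plancherel} holds for $G$ and $E$ when the sets in both numerators are restricted to kind \textup{(iii)}.
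\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemma \ref{det}, $\phi$ extends to a character of the determinant.

(2) We have $G=\mathsf P(1+N^-)\mathsf P$. Indeed, left multiplication by $\mathsf P$ makes the corner $ege$ of any $g\in G$ invertible. The modules $N^\pm$ are free of rank two over $\OO_m$. Write $0\ne v\in N^-$ as $\pi^iv_0$ with $v_0$ primitive. Choose $u_0\in N^+$ with $u_0v_0=ABe$, and put $u=t\pi^{m-1-i}u_0$ with $t\in\OO$. Then $uv,vu\in L\cap K$. Unless $AB=1$ and $i=0$, we also have $vuv=0$, and
\[
(1+v)^{-1}(1+u)(1+v)=1+u+uv-vu .
\]
In the inducing representations, $1+u$ acts trivially. This conjugate acts by the scalar $\psi(t\pi^{m-1}AB(x-y))$, which is nontrivial for a suitable $t$. In the excluded case the double coset of $1+v$ contains the transposition $(12)$. It exchanges $1+t\pi^{m-1}e_1$ and $1+t\pi^{m-1}e_2$, which act by different scalars for a suitable $t$. So only the trivial double coset contributes to Mackey's formula, and the induced representations are irreducible and distinct.

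They lie above $\phi$, because every character of $K$ which agrees with $\phi$ on $K\cap(L+N^+)$ is conjugate to $\phi$. They exhaust the representations above $\phi$ provided that the sums of squares of degrees agree, that is,
\[
[G:\mathsf P]^2\,|L^\times|/|L\cap K|=|G|\,|G\cdot\phi|/|K| .
\]
This holds because $|G|=[G:\mathsf P]\,|L^\times|\,q^{2m}$ and the triple $([G:\mathsf P],\,[K:L\cap K],\,|G\cdot\phi|)$ equals
\[
\bigl(q^{2m-2}(q^2+q+1),\ q^4,\ q^2(q^2+q+1)\bigr)\ \text{ if }\ell_1=\ell_3,\qquad(q^{2m},1,1)\ \text{ otherwise.}
\]
Finally, $\phi|_{L\cap K}$ extends to $L^\times$ through the determinants of the two factors.

(3) Let $E_\phi=\{y\in E\mid\phi([y,K])=1\}$. We claim that its image in $E/\rad E$ lies in a Borel subalgebra or in a commutative semisimple subalgebra. For the layer $\Fq^2\oplus\Fq^2$, the image preserves a line. For the other layers it is governed by the centralizer of a non-scalar matrix of size two or three. If the characteristic polynomial does not split, then it is separable and the centralizer is a product of fields. If it splits, then, kind (ii) being excluded, the matrix is either cyclic or a scalar plus a nilpotent matrix of rank one. In both cases the centralizer preserves a full flag.

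After conjugating $\phi$, we thus have $E_\phi\subset S$ for a ring $S$ to which Theorem \ref{solvable} applies, with one of the perturbed norms. Take Fourier coefficients on $K$ in that theorem. The degrees of the characters of $S^\times$ above $\phi$, weighted by their squares, are then distributed like $\deg_S$ on the extensions of $\phi$ to $S$. By Clifford theory, induction takes these characters bijectively to those of $G$ above $\phi$, and multiplies degrees by $[G:S^\times]$.

Formal degrees change by the same factor. Let $f\in\hat E$ extend $\phi$, and take orthogonals for $f([x,y])$. From $K^\perp=E_\phi\subset S$ we get $S^\perp\subset K+E_f\subset S$. Hence $S_f=S^\perp$, $[S_f:E_f]=[E:S]$ and $\upsilon(S_f)=\upsilon(E_f)$. This gives $\deg_Ef=[G:S^\times]\deg_S(f|_S)$. The orbit of $\phi$ has total mass $|G\cdot\phi|/|K|$ on both sides, and (3) follows.
\end{proof}

\section{Counting additive characters}\label{sec:count}

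Call a quantity \emph{uniform} if it is given, for all $\OO$, by a single rational function of $q$. Call a function of $\mathbf v\in\Z^r$ \emph{elementary} if $\Z^r$ is a finite disjoint union of sets defined by rational linear inequalities, on each of which the function is $c(q)q^{l(\mathbf v)}$. Here $c\in\Q[q,q^{-1},(q-1)^{-1}]$, $l$ is an integral linear form, and none of the data depends on $\OO$. If a nonnegative elementary function has a finite sum for every $\OO$, then this sum is uniform, since it is a finite combination of convergent multiple geometric series.

A \emph{stratum} is a subset of $M_3(F)$ obtained by prescribing finite valuations for the nine entries of $\beta$ and the nine entries of $\beta^\#$. The strata cover almost all of $M_3(F)$.

\begin{lemma}\label{strata}
The volume of a stratum, relative to $M_3(\OO)$, is an elementary function of the eighteen valuations.
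\end{lemma}

\begin{proof}
By inclusion and exclusion, we may fix the valuations of the entries and impose only lower bounds on those of the $2\times2$ minors. Such a bound is vacuous, or impossible, or says that the cross ratio $\beta_{ij}\beta_{i'j'}/\beta_{ij'}\beta_{i'j}$ is congruent to $1$ modulo $\m^c$ for some $c\ge1$. The alternative, and the value of $c$, depend piecewise linearly on the data.

The unit parts of the entries range over $(\OO^\times)^9$. The nine cross ratios are the characters $\alpha_i\otimes\alpha_j$ of this torus, where $\alpha_1,\alpha_2,\alpha_3$ are roots of type $A_2$ with sum zero. They generate a direct summand $\Lambda$ of the character lattice. The defining relations among them say that the rows and columns of the array $(\alpha_i\otimes\alpha_j)$ sum to zero. So the quotient of $\Lambda$ by any set of these generators is presented by the incidence matrix of a bipartite graph. Such a matrix is totally unimodular, and the quotient is torsion free.

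Let $\Lambda_c$ be generated by the cross ratios on which a congruence modulo $\m^c$ or a higher power is imposed. The $\Lambda_c$ form a flag of direct summands. In a basis adapted to this flag the congruences are independent. They therefore hold with probability
\[
(1-q^{-1})^{-\rk\Lambda_1}\,q^{-\sum_{c\ge1}\rk\Lambda_c},
\]
and the last exponent is piecewise linear in the data.
\end{proof}

Let $E=\fA/\fI$ for any term $\fI$ of the chain. For $f=f_\beta\in\hat E$ define $n(f)$ by $[E:E_f]=q^{2n(f)}$. The theory of elementary divisors gives, for the standard norm,
\begin{equation}\label{index}
q^{n(f)}=\max\bigl(1,\|\om\|,\|\om^{[2]}\|,\|\om^{[3]}\|\bigr).
\end{equation}

\begin{prop}\label{total}
For every $n$, the number of $f\in\hat E$ with $n(f)=n$ is uniform.
\end{prop}

\begin{proof}
Use the perturbed norm with $\ep'>0$ to define reduced matrices and $\Delta(\beta)$, and give $\fA^*$ volume one. As $\fI$ is stable and $n(f)$ is invariant under twisting, the number in question is
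\begin{equation}\label{integral}
\vol(\ft^{-1})\int_{\{\beta\in\fI^*\,\mid\,\beta\text{ reduced},\ n(f_\beta)=n\}}\frac{d\beta}{\vol\Delta(\beta)} .
\end{equation}
A reduced $\beta$ is also reduced for the standard norm, and in terms of that norm
\[
q^{n(f_\beta)}=\max\bigl(1,\ \tilde P_1,\ \tilde P_2,\ \tilde P_1\tilde P_2,\ |AB|^2\|\beta\|\,\|\beta^\#\|\bigr).
\]
With Lemma \ref{reduced}(1), this shows that on reduced matrices $n(f_\beta)$ and $\log_q\vol\Delta(\beta)$ are piecewise linear functions of the stratum. Membership in $\fI^*$ is given by linear inequalities. It remains to find the proportion of reduced matrices in a stratum.

Call the set of positions at which the perturbed norm of a matrix is attained its \emph{support}. By \eqref{perturbed}, a support is either one off-diagonal position or a subset of the diagonal. In the second case the leading term is an element of $\Fq^3$, up to scale. The stratum determines the supports of $\beta$ and $\beta^\#$, and $\beta$ is reduced exactly when the leading terms of $1,\beta,\beta^\#$ are linearly independent. Since $\beta\beta^\#$ is scalar, there are three cases.
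\begin{enumerate}
\item[(a)] One support is the whole diagonal. Then so is the other, and the leading terms are inverse to each other up to scale. The matrix is reduced when the three leading coefficients of $\beta$ are distinct.
\item[(b)] Both supports are proper subsets of the diagonal. Then they are disjoint. The matrix is reduced unless one support has two elements and its two leading coefficients are equal.
\item[(c)] Some support is off the diagonal. The matrix is reduced when the two supports differ.
\end{enumerate}
Left multiplication by a diagonal matrix $t$ with unit entries preserves the stratum and its measure, and sends $\beta^\#$ to $\det(t)\beta^\#t^{-1}$. Averaging over $t$, we find that the proportion is
\[
\frac{(q-2)(q-3)}{(q-1)^2},\qquad\frac{q-2}{q-1},\qquad1\qquad\text{or}\qquad0,
\]
according to the supports. By Lemma \ref{strata}, \eqref{integral} is the sum of an elementary function.
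\end{proof}

Call the isomorphism class of $E_f/\rad E_f$ the \emph{type} of $f$. It is that of a unital semisimple subalgebra of $M_3(\Fq)$. So it is $\Fq$, or $\Fq\times\Fq$, or it contains a commutative semisimple subalgebra of dimension three.

\begin{prop}\label{types}
The number of $f\in\hat E$ with given type and given $n(f)$ is uniform. In the setting of Theorem \ref{scheme}, this remains true if only characters of kind \textup{(iii)} are counted.
\end{prop}

\begin{proof}
The orbit of $f$ has $q^{2n(f)}\upsilon(E)/\upsilon(E_f)$ elements.

\emph{Case 1: the type contains a commutative semisimple subalgebra of dimension three.} Choose this subalgebra split if possible, and lift it to an unramified cubic algebra $\fs\subset\fA$ which maps into $E_f$. The image of $\fs$ is then unique up to conjugacy in $E_f$. Up to conjugacy in $\fA$, the algebra $\fs$ is determined by its isomorphism class, so we may fix it. Since $\fA=\fs\oplus[\fs,\fA]$, we have $f=f_\beta$ with $\beta\in F\fs$. Two such characters of the given type are conjugate only if they are conjugate under the normalizer of $\fs$, which permutes the eigenvalues $h_1,h_2,h_3$ of $\beta$.

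Over an unramified extension, $\fs$ becomes conjugate to the diagonal algebra. So the numbers $\max(1,|h_i-h_j|)$ determine $n(f)$, the type, the kind, and the size of the orbit under the normalizer. Upper bounds on these numbers define submodules of $(F\fs\cap\fI^*)/\fs$. Their lengths can be computed after the extension and do not depend on $\OO$. Inclusion and exclusion gives uniform counts.

\emph{Case 2: the type is $\Fq\times\Fq$.} Then $E_f$ contains an idempotent of rank one, unique up to conjugacy in $E_f$. Fix one $e_k$ in each conjugacy class of such idempotents of $E$. Let $i,j$ be the other indices and let $L_k$ be the centralizer of $e_k$. The orbits in question correspond to the $L_k^\times$-orbits of characters of $L_k$ of type $\Fq\times\Fq$, extended to $E$ by taking $\beta$ block diagonal. For such $\beta$, the form $\om$ pairs $u_{ik},u_{jk}$ with $u_{ki},u_{kj}$ through the matrix
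\[
Z=\begin{pmatrix}H_{ik}&Cx_{ij}\\Cx_{ji}&H_{jk}\end{pmatrix},\qquad C=A,\,1,\,B\ \text{ for }k=1,2,3 .
\]
Let $q^{n'}$ be the maximum of $1$, $|\det Z|$ and the absolute values of the entries of $Z$. Then
\[
q^{n(f)}=q^{n'}\max(1,|x_{ij}|,|x_{ji}|,|H_{ij}|),\qquad\frac{|E^\times\cdot f|}{|L_k^\times\cdot f|}=\frac{\upsilon(E)}{\upsilon(L_k)}\,q^{2n'} .
\]
We must sum the last ratio over the characters of $L_k$ of the right type with $n(f)=n$.

If $\ell_i\ne\ell_j$, the type is $\Fq\times\Fq$ exactly when $\max(|x_{ij}|,|x_{ji}|)>\max(1,|H_{ij}|)$. Indeed, under this condition, pairing with $u_{ij}$ or $u_{ji}$ shows that the $i$-th and $j$-th diagonal entries of any element of the stabilizer are congruent modulo $\m$. If the condition fails, then either $f$ is diagonal or Hensel's lemma, applied to the block of $(\beta-h_j)/(h_i-h_j)$, gives a further idempotent.

If $\ell_i=\ell_j$, the type is $\Fq\times\Fq$ exactly when the block is a scalar plus $\pi^{-r}y$, where $r\ge1$ and $y$ is integral with a non-scalar reduction having a double eigenvalue. That reduction has a unique eigenline. We may therefore impose $|x_{ij}|>\max(1,|x_{ji}|,|H_{ij}|)$ and multiply the count by $q+1$.

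In both situations the conditions, the summand and the kind depend only on the valuations of $x_{ij}$, $x_{ji}$, the differences of $h_1,h_2,h_3$, and $\det Z$. Their joint distribution is elementary. This is clear without $\det Z$. For $\det Z=H_{ik}H_{jk}-C^2x_{ij}x_{ji}$, it follows by letting the unit part of $x_{ij}$ vary with all else fixed.

\emph{Case 3: the type is $\Fq$.} Subtracting Cases 1 and 2 from Proposition \ref{total} proves the first assertion. The characters of kind (i) are the translates of the dual of $E/K$ by $1$ or $q$ twists, so they too are counted uniformly. No character of kind (ii) has type $\Fq$. Indeed, after conjugating and twisting, such a character is $f_\beta$ with $\beta/x\in e+\rad\fA$ for some scalar $x$. Then $\OO[\beta/x]$ contains a nontrivial idempotent, whose image lies in $E_f$. The count for kind (iii) follows by subtraction.
\end{proof}

\section{The degrees of the irreducible representations}\label{sec:end}

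\begin{proof}[Proof of Theorem \ref{main}]
The formal degree of $f$ is a quotient of monic integer polynomials in $q$, determined by $n(f)$ and the type of $f$. If the parts of $\la$ are distinct, Theorem \ref{orbit} and Proposition \ref{types} give
\[
R_{G_\la}=\sum_im_i(q)\,\DD^{d_i(q)}
\]
for all $\OO$, with finitely many rational functions $m_i$ and $d_i$.

If $\la$ has a repeated part, we obtain such an expression by induction along the chain, from \eqref{cover}, Theorem \ref{scheme} and Proposition \ref{types}. The last quotient and the terms of kind (ii) involve only $\GL_1(\OO_r)$, $\GL_2(\OO_r)$ and $\GL_3(\Fq)$. For these groups the degrees are monic integer polynomials in $q$ and the multiplicities are polynomials in $q$, independently of $\OO$, by \cite[Theorem 1.4]{Onn} and \cite{Green}.

We may assume that the $d_i$ are distinct and the $m_i$ nonzero. For all large prime powers $q$, the values $d_i(q)$ are then distinct and the $m_i(q)$ are nonzero, so all of them are integers. A rational function over $\Q$ with integer values at infinitely many integers is a polynomial. Each $d_i$ is a quotient of monic integer polynomials, so it lies in $\Z[t]$.
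\end{proof}

\begin{proof}[Proof of Corollary \ref{gl5}]
By \cite{Singla}, the irreducible representations of $\GL_n(\OO_2)$ correspond to pairs made of a similarity class in $M_n(\Fq)$ and an irreducible representation $\rho$ of its centralizer in $\GL_n(\Fq)$. The degree is $\dim\rho$ times the size of the class. The centralizers are products of groups $G_\mu$ over rings $\mathbb F_{q^r}[[t]]$, and the number and size of the classes of each shape are polynomials in $q$. For $n=5$, the only $\mu$ with more than three parts are $1^4$, $1^5$ and $(2,1,1,1)$. The conclusion of Theorem \ref{main} holds for these by \cite{Green} and \cite{Jackson}.
\end{proof}

\begin{example}
Evaluating \eqref{plancherel} for $\la=(3,2,1)$ gives the following numbers of irreducible characters of degree $q^{n-j}(q-1)^j$. The table is only an illustration, and we omit the arithmetic.
\[
\begin{array}{c|c|c|c}
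n&j=0&j=1&j=2\\ \hline
0&(q-1)^3&&\\
1&2(q-1)^4&2(q-1)(q^2-1)&\\
2&(q-1)^5&(q-1)^2(3q^2+2q-3)&(q-1)(q+1)^2\\
3&q(q-1)^4&(q-1)^2(q^3+2q^2-2q+1)&(q^2-1)(q^2+2q-1)\\
4&q(q-1)^5&q(q-1)^3(2q+1)&2q^2(q^2-1)
\end{array}
\]
For $q=2$ the degrees $1,2,4,8,16$ occur $16,36,38,12,2$ times, and the squares of all the degrees add up to $|G_\la|=2048$.
\end{example}

\begin{remark}
We do not settle the conjecture in rank four, and the proof does not extend as it stands. For $\beta=\operatorname{diag}(x,x,y,y)$ with $x\ne y$, no scalar twist satisfies Proposition \ref{inequality}(1), because $\tr((\beta-h)a[b,c])$ cannot vanish on both factors of the centralizer $M_2\times M_2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Andre}
{\sc C.~A.~M. Andr\'e}, {\em Irreducible characters of finite algebra groups}, arXiv:math/9811132.

\bibitem{AKOV}
{\sc N.~Avni, B.~Klopsch, U.~Onn, and C.~Voll}, {\em Similarity classes of integral $p$-adic matrices and representation zeta functions of groups of type $A_2$}, Proc. Lond. Math. Soc., 112 (2016), pp.~267--350.

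\bibitem{DI}
{\sc P.~Diaconis and I.~M. Isaacs}, {\em Supercharacters and superclasses for algebra groups}, Trans. Amer. Math. Soc., 360 (2008), pp.~2359--2392.

\bibitem{GJJ}
{\sc J.~Garc\'ia-Rodr\'iguez, A.~Jaikin-Zapirain, and U.~Jezernik}, {\em Units of group rings, the Bogomolov multiplier, and the fake degree conjecture}, arXiv:1502.03242.

\bibitem{Green}
{\sc J.~A. Green}, {\em The characters of the finite general linear groups}, Trans. Amer. Math. Soc., 80 (1955), pp.~402--447.

\bibitem{Hadas}
{\sc I.~Hadas}, {\em Spectral equivalence of smooth group schemes over principal ideal local rings}, arXiv:2207.05830.

\bibitem{Hill}
{\sc G.~Hill}, {\em A Jordan decomposition of representations for $\GL_n(\mathcal O)$}, Comm. Algebra, 21 (1993), pp.~3529--3543.

\bibitem{Isaacs}
{\sc I.~M. Isaacs}, {\em Character theory of finite groups}, Academic Press, New York, 1976.

\bibitem{Jackson}
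{\sc A.~Jackson}, {\em The representations of automorphism groups of $\OO$-modules of type $(\ell,1^n)$}, arXiv:2501.18480.

\bibitem{Jaikin}
{\sc A.~Jaikin-Zapirain}, {\em A counterexample to the fake degree conjecture}, Chebyshevski\u\i\ Sb., 5 (2004), pp.~188--192.

\bibitem{Marberg}
{\sc E.~Marberg}, {\em Iterative character constructions for algebra groups}, arXiv:1012.2191.

\bibitem{Onn}
{\sc U.~Onn}, {\em Representations of automorphism groups of finite $\OO$-modules of rank two}, Adv. Math., 219 (2008), pp.~2058--2085; arXiv:math/0611383.

\bibitem{OPS}
{\sc U.~Onn, A.~Prasad, and P.~Singla}, {\em Representation zeta functions of groups of type $A_2$ in positive characteristic}, arXiv:2308.07073.

\bibitem{Panov}
{\sc A.~N. Panov}, {\em Representations of Gelfand--Graev type for the unitriangular group}, arXiv:1407.5276.

\bibitem{Singla}
{\sc P.~Singla}, {\em On representations of general linear groups over principal ideal local rings of length two}, J. Algebra, 324 (2010), pp.~2543--2563.

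\bibitem{Vergne}
{\sc M.~Vergne}, {\em Construction de sous-alg\`ebres subordonn\'ees \`a un \'el\'ement du dual d'une alg\`ebre de Lie r\'esoluble}, C. R. Acad. Sci. Paris S\'er. A-B, 270 (1970), pp.~A173--A175.

\end{thebibliography}

\end{document}
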